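\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{A Short Proof of Niemann's Root Multiplicity Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niemann determined the root multiplicities of six generalized Kac-Moody
algebras attached to automorphisms of the Leech lattice of prime order. We give
a short proof of his theta-function identity and of his denominator formula.
Both come down to the fact that a bounded modular function is constant. The
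proof uses classical properties of the Leech lattice and of theta-functions,
and needs neither vertex algebras nor the singular theta correspondence.
\end{abstract}

\maketitle

\section*{Introduction}

The root multiplicities of a hyperbolic Kac-Moody algebra are hard to describe.
One way to bound them is to embed the algebra in a generalized Kac-Moody algebra
(GKM) whose multiplicities are coefficients of a modular form. The model for
such algebras is Borcherds' fake monster Lie algebra \cite{Bor90b}, whose real
simple roots correspond to the points of the Leech lattice $\Lambda$.

Borcherds \cite{Bor92} twisted the denominator formula of this algebra by
automorphisms $\sigma$ of $\Lambda$. The exponents in the resulting products are
given by traces on root spaces. Niemann \cite[theorem 1.7]{Nie02} evaluated them
when $\sigma$ has cycle shape $1^MN^M$ with $N$ prime, and so obtained six GKMs
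$\mathcal G_N$ with known multiplicities. His proof starts from the twisted
formula, which rests on the no-ghost theorem and on Lie algebra homology. The
main step is an identity for the theta-functions of the orthogonal complement
$K$ of the fixed point lattice. It occupies three chapters, in which
multipliers, orbits of normalizers, numbers of residues and short vectors are
determined prime by prime.

Scheithauer \cite{Sch00, Sch04} gave a second proof of the denominator formula.
He lifts an eta product to a vector valued modular form and applies the singular
theta correspondence \cite{Bor98}. This continues the product to an automorphic
form of singular weight on an orthogonal group. Wang and Williams \cite{WW22}
extended the automorphy to all $\sigma$, and M\"oller \cite{Mol21} constructed
the algebras from orbifold vertex algebras.

The proof given here uses neither the fake monster Lie algebra nor the theta
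correspondence, and the infinite product remains a formal series throughout. It
rests on two observations. First, averaging over the powers of $\sigma$ shows
that the non-zero vectors of $K^*$ have norm at least $2-2/N$. This bound is
strong enough to force the theta identity. Second, the covering radius of
$\Lambda$ shows that the part of the product of any fixed height is holomorphic
at the cusp $\infty$ of $\Gamma_0(N)$. At the cusp $0$ we meet the same product
for another copy of the Leech lattice, so the same argument applies there. The
maximum principle then removes all terms of non-zero norm, and the sum side of
the denominator formula is what remains.

Several tools are taken from earlier work. The sum over cosets in section 2.2 is
the lift of \cite{Bor00}, applied to these eta products in \cite{Sch04}, and the
vanishing argument there is a vector valued form of the one in \cite{Nie02}.
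Niemann also reports the value $2-2/N$, as the outcome of calculations which he
omits. Restricting Conway's chamber and the covering of space by balls to the
fixed space is the method of \cite{Bor90a}. Writing a product in terms of Hecke
operators goes back to \cite{Bor95, GN98}, and for $\Gamma_0(N)$ to
\cite{AI05, CG11}. The use of singular weight to find the sum side is due to
Borcherds \cite{Bor95}. We prove these steps in the form in which we need them.

Section 1 states the theorem and lists the classical results that we quote.
Section 2 proves the theta identity. Section 3 determines the real simple roots,
and section 4 proves the denominator formula and deduces the multiplicities.

\section{The Theorem and its Background}

Section 1.1 fixes the notation and states the results. Sections 1.2 and 1.3
recall what we need about lattices and modular forms.

\subsection{The Statement}

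Let $N$ be one of $2,3,5,7,11,23$, and let $M=24/(N+1)$. Let $\sigma$ be an
automorphism of $\Lambda$ of cycle shape $1^MN^M$, that is, with characteristic
polynomial $(x-1)^M(x^N-1)^M$. Its fixed point lattice $P=\Lambda^\sigma$ has
rank $2M$. Let $K$ be the orthogonal complement of $P$ in $\Lambda$. We write
$\ee(x)=e^{2\pi ix}$, and $q=\ee(\tau)$ for $\tau$ in the upper half plane $\HH$.
For $\gamma\in K^*/K$ put $\theta_\gamma=\sum_{y\in\gamma}q^{y^2/2}$. Further,
put $\Delta=\eta^{24}$ and
\[
 \eta_\sigma(\tau)=\eta(\tau)^M\eta(N\tau)^M,\qquad
 f=1/\eta_\sigma=\sum_{n\in\ZZ}p_\sigma(1+n)q^n=q^{-1}+M+\cdots .
\]

Let $L=P\oplus II_{1,1}$, a sublattice of $II_{25,1}=\Lambda\oplus II_{1,1}$.
The vector $v=(\lambda,m,n)$ has norm $v^2=\lambda^2-2mn$. Its height is
$\hgt(v)=m=-(v,\rho)$, where $\rho=(0,0,1)$. A superscript $+$ selects the
vectors with $m>0$, or with $m=0$ and $n>0$. We will see that $NL^*\subset L$.
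Define
\begin{align*}
 R&=\{r\in L: r^2=2\}\cup\{r\in NL^*: r^2=2N\},\\
 \Pi&=\{r\in R:\hgt(r)=r^2/2\}.
\end{align*}
Let $W$ be the group generated by the reflections $s_r$ of $L$, for $r\in R$.
Let $W^\sigma$ be the centralizer of $\sigma$ in the reflection group of
$II_{25,1}$.

\begin{theorem}[Niemann]\label{main}
{\rm a)} For every $\gamma\in K^*/K$,
\begin{equation}\label{theta}
 \theta_\gamma(\tau)=\eta(\tau)^{NM}\biggl(\delta_{\gamma,0}\,\eta(N\tau)^{-M}
 +\sum_{j=0}^{N-1}\ee(-j\gamma^2/2)\,
 \eta\Bigl(\frac{\tau+j}{N}+j\Bigr)^{-M}\biggr).
\end{equation}

{\rm b)} $W$ is the full reflection group of $L$, and $\Pi$ is a set of simple
roots for it. Restriction to $L$ is an isomorphism from $W^\sigma$ onto $W$.

{\rm c)} The following identity holds, and it is the explicit form of the
$\sigma$-twisted denominator formula of the fake monster Lie algebra:
\begin{equation}\label{denom}
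\begin{split}
 e^\rho&\prod_{r\in L^+}(1-e^r)^{p_\sigma(1-r^2/2)}
 \prod_{r\in (NL^*)^+}(1-e^r)^{p_\sigma(1-r^2/2N)}\\
 &=\sum_{w\in W}\det(w)\,
 w\Bigl(e^\rho\prod_{n>0}(1-e^{n\rho})^M(1-e^{Nn\rho})^M\Bigr).
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}
There is a GKM $\mathcal G_N$ with root lattice $L$, real simple roots $\Pi$,
and imaginary simple roots $n\rho$ for $n>0$, taken $2M$ times if $N\mid n$ and
$M$ times otherwise. Its denominator formula is \eqref{denom}. For non-zero
$r\in L$,
\[
 \mult(r)=\begin{cases}
 p_\sigma(1-r^2/2)&\text{if } r\notin NL^*,\\
 p_\sigma(1-r^2/2)+p_\sigma(1-r^2/2N)&\text{if } r\in NL^*.
 \end{cases}
\]
\end{corollary}

These statements comprise theorem 1.7 of \cite{Nie02} and its corollary,
together with theorems 1.6 and 5.1 there.

\subsection{Review of Lattices and Reflection Groups}

\begin{itemize}
\item[(L1)] $\Lambda$ is the only positive definite even unimodular lattice of
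rank $24$ without vectors of norm $2$. Its covering radius is $\sqrt2$. The
vectors $r_\lambda=(\lambda,1,\lambda^2/2-1)$, $\lambda\in\Lambda$, form a set of
simple roots for the reflection group of $II_{25,1}$. See
\cite[chapters 12, 23, 27]{CS88}, and \cite{Bor85} for a short determination of
the covering radius.

\item[(L2)] In the usual co-ordinates,
$8\ZZ^{24}\subset\sqrt8\Lambda\subset\ZZ^{24}$. Up to conjugacy, $\sigma$ is a
permutation of these co-ordinates with $M$ fixed points and $M$ cycles of length
$N$ \cite{Con85}. If $N=2$ then $K\cong\sqrt2E_8$
\cite[chapter 4, section 10]{CS88}.

\item[(L3)] Let $A$ and $B$ be each other's orthogonal complements in a positive
definite even unimodular lattice. This lattice projects onto $A^*$ and onto
$B^*$. Modulo $A\oplus B$ it is the graph of an isomorphism $A^*/A\to B^*/B$
which changes the sign of norms modulo $2$. Conversely, any such isomorphism
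glues even lattices $A$ and $B$ to an even unimodular lattice
\cite[chapter 4]{CS88}.

\item[(L4)] A group generated by reflections of a Lorentzian lattice acts on the
forward cone, which for us is $\{v:v^2<0,\ \hgt(v)>0\}$. It permutes the
chambers simply transitively, and it is the Coxeter group determined by the walls
of a chamber and their angles. We call a root positive if its inner products with
the chamber are negative. The reflection in a simple root $r$ permutes the
positive roots other than $r$. See \cite{Vin85}.
\end{itemize}

\subsection{Review of Modular Forms}

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The matrices $1$
and $ST^j$, $0\le j<N$, represent $\Gamma_0(N)\backslash SL_2(\ZZ)$.

Let $A$ be a positive definite even lattice of rank $2k$. The real matrices
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive
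determinant act on triples
$X=(\tau,z,\omega)\in\HH\times(A\otimes\CC)\times\CC$ by
\[
 gX=\Bigl(\frac{a\tau+b}{c\tau+d},\ \frac{mz}{c\tau+d},\
 m\omega-\frac{mcz^2}{2(c\tau+d)}\Bigr),\qquad m=\det g.
\]
This is the action of $SL_2(\RR)$ familiar from Jacobi forms, with a scalar
$t>0$ acting as $(\tau,tz,t^2\omega)$. Let $\epsilon_\gamma$, for
$\gamma\in A^*/A$, be an orthonormal basis of $\CC[A^*/A]$, and put
\[
 \vartheta=\sum_\gamma\vartheta_\gamma\epsilon_\gamma,\qquad
 \vartheta_\gamma(X)=\sum_{\lambda\in\gamma}
 \ee\bigl(\tau\lambda^2/2+(\lambda,z)+\omega\bigr).
\]

\begin{itemize}
\item[(M1)] (Jacobi, Hecke, Schoeneberg.) For $g\in SL_2(\ZZ)$ we have
$\vartheta(gX)=(c\tau+d)^kU(g)\vartheta(X)$, where $U$ is the unitary
representation with
\[
 U(T)\epsilon_\gamma=\ee(\gamma^2/2)\epsilon_\gamma,\qquad
 U(S)\epsilon_\gamma=\frac{i^{-k}}{\sqrt{\det A}}
 \sum_\beta\ee(-(\beta,\gamma))\epsilon_\beta .
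\]
If all norms in $A^*$ lie in $\frac2N\ZZ$, then $g\in\Gamma_0(N)$ multiplies
$\epsilon_0$ by the Kronecker symbol $\bigl(\frac{(-1)^k\det A}{d}\bigr)$. See
\cite[theorem 13.5]{Kac90}, \cite[section 3.1]{Ebe13} and
\cite[section 4]{Sch09}.

\item[(M2)] (Milgram.) $\sum_\gamma\ee(\gamma^2/2)=i^k\sqrt{\det A}$
\cite[appendix 4]{MH73}.

\item[(M3)] Since $M+NM=24$, the standard criterion for eta products
\cite[theorem 1.64]{Ono04} shows that $\eta_\sigma$ is a modular form of weight
$M$ for $\Gamma_0(N)$, with character
$\chi(g)=\bigl(\frac{(-N)^M}{d}\bigr)$. From
$\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ we obtain
\begin{equation}\label{fS}
 f(-1/\tau)=N^{M/2}(\tau/i)^{-M}f(\tau/N).
\end{equation}
\end{itemize}

Both \eqref{theta} and \eqref{denom} will follow from the next lemma.

\begin{lemma}\label{liouville}
Let $h:\HH\to\CC^n$ be holomorphic. If $\|h\|$ is bounded and invariant under a
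subgroup of finite index in $SL_2(\ZZ)$, then $h$ is constant.
\end{lemma}

\begin{proof}
The Laplacian of $\|h\|^2$ is $4\|dh/d\tau\|^2$. So $\|h\|^2$ defines a bounded
subharmonic function on a compact Riemann surface with finitely many points
removed. It extends subharmonically over these points and is therefore constant.
Hence $dh/d\tau=0$.
\end{proof}

\section{The Theta-Functions of $K$}

This section proves theorem \ref{main}a. Section 2.1 bounds the norms in $K^*$
from below. In section 2.2 we use the bound to compare the two sides of
\eqref{theta}, for all $\gamma$ together.

\subsection{The Short Vectors of $K^*$}

\begin{lemma}\label{short}
{\rm a)} Every non-zero $y\in K^*$ satisfies $y^2\ge2-2/N$. If equality holds,
then $(y-\sigma^jy)^2=4$ for $0<j<N$.

{\rm b)} $\sigma$ acts trivially on $K^*/K$. We have
$P^*/P\cong K^*/K\cong(\ZZ/N\ZZ)^M$, and all norms in $P^*$ and $K^*$ lie in
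$\frac2N\ZZ$.
\end{lemma}

\begin{proof}
By (L3), $y$ is the projection of some $\lambda\in\Lambda$. Hence
$y-\sigma^jy=\lambda-\sigma^j\lambda\in K$. For $0<j<N$ this vector is non-zero,
because $\sigma^j$ has the same fixed space as $\sigma$. So its norm is at least
$4$. Since $\sum_{j=0}^{N-1}\sigma^jy=0$,
\[
 2Ny^2=\sum_{j=0}^{N-1}(y-\sigma^jy)^2\ge4(N-1).
\]
This proves a).

We also see that $\sigma$ acts trivially on $K^*/K$, and that
$Ny=\sum_j(y-\sigma^jy)\in K$. By (L3), it remains to show that $Ny^2$ is even
and that the common determinant of $P$ and $K$, a power of $N$, is $N^M$. For
$N=2$ both follow from $K\cong\sqrt2E_8$. Let $N$ be odd. The integer
$Ny^2=(Ny,y)$ is even because $(Ny)^2$ is. By (L2), $\sqrt8P$ has index a power
of $2$ in the fixed point lattice of $\ZZ^{24}$, which has determinant $N^M$.
Hence $\det P=N^M$.
\end{proof}

It follows that for both $A=P$ and $A=K$ the character in (M1) is the character
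$\chi$ of $\eta_\sigma$.

\subsection{The Theta Identity}

\begin{proof}[Proof of theorem \ref{main}a]
As $\eta(\tau+1)=\ee(1/24)\eta(\tau)$, we have
$\eta(\tau)\eta(\frac{\tau+j}N+j)=\eta(\tau+j)\eta(\frac{\tau+j}N)$. After
division by $\Delta$, the claim \eqref{theta} therefore reads
\begin{equation}\label{theta2}
 \frac{\theta_\gamma(\tau)}{\Delta(\tau)}=\delta_{\gamma,0}f(\tau)
 +\sum_{j=0}^{N-1}\ee(-j\gamma^2/2)\,f\Bigl(\frac{\tau+j}N\Bigr).
\end{equation}
Take $A=K$ in (M1), so that $k=12-M$. Let $SL_2(\ZZ)$ act on vector valued
functions by $(G|g)(\tau)=(c\tau+d)^MU(g)^{-1}G(g\tau)$. With
$\theta=\sum\theta_\gamma\epsilon_\gamma$, the function $\theta/\Delta$ is
invariant. The function $f\epsilon_0$ is invariant under $\Gamma_0(N)$, because
the two characters agree. Hence
\[
 G=f\epsilon_0+\sum_{j=0}^{N-1}(f\epsilon_0)|ST^j
\]
is invariant under $SL_2(\ZZ)$. Now
$U(S)^{-1}\epsilon_0=i^{12-M}N^{-M/2}\sum_\gamma\epsilon_\gamma$, so \eqref{fS}
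gives $(f\epsilon_0)|S=f(\tau/N)\sum_\gamma\epsilon_\gamma$. Thus the components
of $G$ are the right hand sides of \eqref{theta2}.

Clearly $G=q^{-1}\epsilon_0+O(q^{-1/N})$. By lemma \ref{short}a the same is true
of $\theta/\Delta$. Put $h=\eta^{2M}(\theta/\Delta-G)$. Then $\|h\|$ is invariant
under $SL_2(\ZZ)$. The order of $\eta^{2M}$ at $\infty$ is
\[
 \frac M{12}=\frac2{N+1}>\frac1N ,
\]
so $h$ tends to $0$ there, and in particular is bounded. By lemma
\ref{liouville}, $h=0$.
\end{proof}

\begin{lemma}\label{exists}
Every class $\gamma\in K^*/K$ with $\gamma^2\equiv-2/N\pmod2$ contains exactly
$N$ vectors of norm $2-2/N$.
\end{lemma}

\begin{proof}
Compare the coefficients of $q^{-1/N}$ in \eqref{theta2}.
\end{proof}

\section{The Real Simple Roots}

Section 3.1 proves theorem \ref{main}b by relating $R$ to the roots of
$II_{25,1}$. Section 3.2 contains the two geometric facts which will control the
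product in \eqref{denom} at the two cusps of $\Gamma_0(N)$.

\subsection{The Reflection Group of $L$}

By the orbit sum of a vector we mean the sum of the distinct elements of its
orbit under $\sigma$.

\begin{lemma}\label{orbits}
$R$ consists of those orbit sums of norm $2$ vectors of $II_{25,1}$ which have
positive norm. The vectors in such an orbit are mutually orthogonal. No element
of $R$ has height $0$, and $\Pi$ consists of those orbit sums of the $r_\lambda$
which have positive norm.
\end{lemma}

\begin{proof}
Write a norm $2$ vector as $s+y$ with $s\in L^*$ and $y\in K^*$. If $y=0$, it is
a norm $2$ vector of $L$ and its own orbit sum. Otherwise the orbit sum is $Ns$,
and $s^2=2-y^2$. By lemma \ref{short} this is positive only if $y^2=2-2/N$. In
that case $Ns\in R$. Moreover any two vectors of the orbit differ by a vector of
norm $4$, so they are orthogonal.

Conversely, let $s\in L^*$ have norm $2/N$. The class in $K^*/K$ glued to $s$ has
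norm $-2/N$ modulo $2$. By lemma \ref{exists} it contains a vector $y$ with
$(s+y)^2=2$, and $Ns$ is the orbit sum of $s+y$.

Thus each $r\in R$ is a sum of $r^2/2$ vectors of norm $2$ and of equal height.
The last claims follow, since $II_{25,1}$ has no norm $2$ vectors of height $0$,
and those of height $1$ are the $r_\lambda$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}b]
The reflection in a primitive vector $r\in L$ of positive norm preserves $L$ if
and only if $2r/r^2\in L^*$. Since $NL^*\subset L$, this forces $r^2$ to divide
$2N$, and then $r\in R$. So $W$ is the full reflection group.

Let $\widehat C$ be the open chamber of $II_{25,1}$ given by $(v,r_\lambda)<0$
for all $\lambda\in\Lambda$, and let $C=\widehat C\cap(L\otimes\RR)$. Then $C$
contains $(0,1,t)$ for all $t\ge2$. By lemma \ref{orbits} it meets no mirror of
$W$. For $v$ in the forward cone of $L\otimes\RR$, the condition
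$(v,r_\lambda)<0$ is equivalent to $(v,r)<0$, where $r$ is the orbit sum of
$r_\lambda$. It holds automatically if $r^2\le0$. So $C$ is cut out by the
conditions $(v,r)<0$ for $r\in\Pi$, and it is a chamber of $W$. Letting
$t\to\infty$ shows that the positive roots are those of positive height.

Distinct elements of $\Pi$ have non-positive inner product, because
$(r_\lambda,r_\mu)=2-(\lambda-\mu)^2/2\le0$ for $\lambda\ne\mu$. The projection
of $v\in C$ to the mirror of $r\in\Pi$ is $v$ plus a positive multiple of $r$, so
it satisfies all the other conditions strictly. Hence every $r\in\Pi$ defines a
wall, and $\Pi$ is the set of simple roots.

The group $W^\sigma$ preserves $L$ and permutes the chambers of $W$. For
$r\in\Pi$, the product of the commuting reflections in the corresponding orbit
lies in $W^\sigma$ and restricts to $s_r$. These products generate a subgroup
which is transitive on the chambers of $W$. An element of $W^\sigma$ which
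preserves $C$ also preserves $\widehat C$, and so is trivial. Hence the subgroup
is all of $W^\sigma$, and restriction is an isomorphism onto $W$.
\end{proof}

\subsection{The Covering Radius and the Dual Lattice}

\begin{lemma}\label{cover}
Let $v\in L\otimes\RR$ have positive height, and suppose that $(v,r)<0$ for all
$r\in\Pi$. Then $v^2<0$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the set of $\lambda\in\Lambda$ whose projection to $K^*$ has
norm less than $2$. For these, the orbit sum of $r_\lambda$ lies in $\Pi$, so
$(v,r_\lambda)<0$. By (L1), every $x\in P\otimes\RR$ satisfies
$(x-\lambda)^2\le2$ for some $\lambda\in\Lambda$. If $x\notin P^*$, then $x$ is
not the projection of $\lambda$, and so $\lambda\in\Lambda_0$. By continuity,
every point of $P\otimes\RR$ is within distance $\sqrt2$ of the discrete set
$\Lambda_0$.

Now scale $v$ to $(x,1,t)$, and choose $\lambda\in\Lambda_0$ with
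$(x-\lambda)^2\le2$. Since $(v-r_\lambda)^2=(x-\lambda)^2$, we obtain
$v^2=(x-\lambda)^2-2+2(v,r_\lambda)<0$.
\end{proof}

It is known that $\sqrt NP^*$ is isometric to $P$ (see \cite{Sch00}). We need
only the following statement, which has a direct proof.

\begin{lemma}\label{dual}
The lattice $P'=\sqrt NP^*$ is also the fixed point lattice of an automorphism
of cycle shape $1^MN^M$ of a copy of the Leech lattice.
\end{lemma}

\begin{proof}
By lemma \ref{short}b, $P'$ is even of determinant $N^M$, with dual $P/\sqrt N$.
For both $P$ and $P'$, the map $x\mapsto Nx^2/2$ induces on the discriminant
group a non-degenerate quadratic form of dimension $M$ over $\ZZ/N\ZZ$. There are
two such forms up to isomorphism, and their Gauss sums have opposite signs. By
(M2) our two forms have the same Gauss sum, so they are isomorphic. By (L3) we
can therefore glue $P'$ to $K$, obtaining an even unimodular lattice $\Lambda'$.
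As $\sigma$ acts trivially on $K^*/K$, the map $1\oplus\sigma$ preserves
$\Lambda'$. It has the cycle shape of $\sigma$, and its fixed point lattice is
$P'$.

Suppose that $x+y\in\Lambda'$ has norm $2$, where $x\in P/\sqrt N$ and
$y\in K^*$. Then $x\ne0$, as $K$ has no vectors of norm $2$. By lemma
\ref{short}, either $y=0$ and $x\in P'$ has norm $2$, or $x^2=2/N$. In both cases
$(\sqrt Nx,0,0)$ is an element of $R$ of height $0$, contrary to lemma
\ref{orbits}. So $\Lambda'\cong\Lambda$ by (L1).
\end{proof}

Everything we prove for $P$ therefore holds for $P'$ as well. A prime will mark
the objects attached to $P'$.

\section{The Denominator Formula}

Let $\Phi=\sum_v\kappa(v)e^v$ be the left hand side of \eqref{denom}. Section 4.1
shows that $\Phi$ has no terms of positive norm. Section 4.2 shows that its part
$\Phi_m$ of height $m$ is modular. Section 4.3 combines these facts to exclude
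terms of negative norm, and section 4.4 deduces the corollary.

\subsection{Antisymmetry}

Norms in $L$ are even, and norms in $NL^*$ are divisible by $2N$. Hence the
non-trivial factors $1-e^r$ of $\Phi$ are of two kinds. Either $r$ is a positive
root in $R$, and the total exponent is $1$. Or $r$ is a non-zero vector in the
closure of the forward cone, and the total exponent is invariant under $W$.

Call $2m+n=-(v,(0,1,2))$ the degree of $v=(\lambda,m,n)$. Since $(0,1,2)\in C$,
all the factors have positive degree. There are only finitely many of each
degree, since their norms are bounded above. So $\Phi$ is a well defined formal
series. As $R$ has no elements of height $0$, we have $\Phi=\sum_{m\ge0}\Phi_m$
with
\[
 \Phi_0=e^\rho\prod_{n>0}(1-e^{n\rho})^M(1-e^{Nn\rho})^M .
\]

\begin{lemma}\label{support}
We have $\kappa(wv)=\det(w)\kappa(v)$ for all $w\in W$. If $\kappa(v)\ne0$, then
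either $v^2<0$, or $v$ is conjugate under $W$ to a positive multiple of $\rho$.
\end{lemma}

\begin{proof}
Let $r\in\Pi$. Then $s_r\rho=\rho+r$, so $s_r$ changes the sign of
$e^\rho(1-e^r)$. By (L4) it permutes the other factors of $\Phi$. This proves the
first claim.

For the second claim we may assume that $v$ has minimal height in its orbit. Now
$\hgt(s_rv)=\hgt(v)-(v,r)$, so $(v,r)\le0$ for all $r\in\Pi$. Equality would give
$\kappa(v)=-\kappa(v)$. So if $\hgt(v)>0$, then $v^2<0$ by lemma \ref{cover}. If
$\hgt(v)=0$, then $e^v$ occurs in $\Phi_0$.
\end{proof}

\subsection{Modularity}

Taking logarithms, we write $\Phi=\Phi_0\exp(-\sum_{m>0}\Psi_m)$, where
\begin{equation}\label{log}
 \Psi_m=\sum_{ad=m}\frac1a\sum_{\substack{v\in L\\ \hgt(v)=d}}
 p_\sigma\Bigl(1-\frac{v^2}2\Bigr)e^{av}
 +\sum_{\substack{ad=m\\ N\mid a}}\frac Na\sum_{\substack{v\in L^*\\ \hgt(v)=d}}
 p_\sigma\Bigl(1-\frac{Nv^2}2\Bigr)e^{av}.
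\end{equation}
We turn series of fixed height into functions of $X=(\tau,z,\omega)$, with
$z\in P\otimes\CC$, by the substitution
\[
 e^{(\lambda,m,n)}=\ee(n\tau+(\lambda,z)+m\omega).
\]
Thus $\Phi_0=\eta_\sigma(\tau)$. Let $D=\operatorname{diag}(N^{-1/2},N^{1/2})$,
so that $DX=(\tau/N,z/\sqrt N,\omega)$.

\begin{lemma}\label{modular}
Each $\Phi_m$ converges absolutely and locally uniformly. It satisfies
\begin{align*}
 \Phi_m(gX)&=\chi(g)(c\tau+d)^M\Phi_m(X)\qquad\text{for } g\in\Gamma_0(N),\\
 \Phi_m(SX)&=N^{-M/2}(\tau/i)^M\,\Phi'_m(DX).
\end{align*}
\end{lemma}

\begin{proof}
Take $A=P$ in (M1), and put
\begin{equation}\label{psi}
 \psi(X)=f(\tau)\vartheta_0(X)
 =\sum_{v\in L,\ \hgt(v)=1}p_\sigma(1-v^2/2)\,e^v .
\end{equation}
The weights and the characters of the two factors cancel, so $\psi$ is invariant
under $\Gamma_0(N)$. By (M1) and \eqref{fS},
\begin{equation}\label{psiS}
 \psi(SX)=f(\tau/N)\sum_{\lambda\in P^*}
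 \ee\bigl(\tau\lambda^2/2+(\lambda,z)+\omega\bigr)=\psi'(DX).
\end{equation}
The exponents of $q$ in this series lie in $\frac1N\ZZ$. Summing over translates
selects the integral ones:
\begin{equation}\label{psisum}
 \sum_{j=0}^{N-1}\psi(ST^jX)
 =N\sum_{v\in L^*,\ \hgt(v)=1}p_\sigma(1-Nv^2/2)\,e^v .
\end{equation}

For $m>0$ let $\mathcal M_m$ be the set of all integral matrices of determinant
$m$ whose lower left entry is divisible by $N$. We claim that
\begin{equation}\label{hecke}
 \Psi_m(X)=\frac1m\sum_{Q\in\Gamma_0(N)\backslash\mathcal M_m}\psi(QX).
\end{equation}
An integral matrix of determinant $m$ is uniquely a product $gB$ with
$g\in SL_2(\ZZ)$ and
$B=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, where $ad=m$ and
$0\le b<d$. It lies in $\mathcal M_m$ if and only if $g\in\Gamma_0(N)$ or
$N\mid a$. So $Q$ may be taken to run through all the $B$, together with the
$ST^jB$ for which $N\mid a$. Now $BX=((a\tau+b)/d,\,az,\,m\omega)$. Evaluating
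$e^{(\lambda,1,n)}$ at $BX$ and summing over $b$ gives $d\,e^{a(\lambda,d,n/d)}$
if $d\mid n$, and $0$ otherwise. The vectors $(\lambda,1,n)$ and
$(\lambda,d,n/d)$ have the same norm. Hence \eqref{psi} and \eqref{psisum}
produce the two sums in \eqref{log}. This proves \eqref{hecke}, and also the
convergence of $\Psi_m$.

By \eqref{hecke}, $\Psi_m$ is invariant under $\Gamma_0(N)$. Consider the Fricke
involution $F=SD^{-1}$. Conjugation by $F$ takes
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to
$\left(\begin{smallmatrix}d&-c/N\\-Nb&a\end{smallmatrix}\right)$, so it preserves
both $\Gamma_0(N)$ and $\mathcal M_m$. By \eqref{psiS}, $\psi(FX)=\psi'(X)$.
Therefore
\[
 \Psi_m(FX)=\frac1m\sum_Q\psi(QFX)=\frac1m\sum_Q\psi(FQX)=\Psi'_m(X),
\]
that is, $\Psi_m(SX)=\Psi'_m(DX)$. Finally, $\Phi_m/\eta_\sigma$ is a polynomial
in $\Psi_1,\dots,\Psi_m$, and $\Phi'_m/\eta_\sigma$ is the same polynomial in
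$\Psi'_1,\dots,\Psi'_m$. The lemma now follows from (M3).
\end{proof}

\subsection{The Conclusion of the Proof}

\begin{lemma}\label{null}
If $\kappa(v)\ne0$ then $v^2=0$.
\end{lemma}

\begin{proof}
This is clear in height $0$, so fix $m>0$. For $\mu\in P$, the map
\[
 (\lambda,l,n)\longmapsto
 \bigl(\lambda+l\mu,\ l,\ n+(\lambda,\mu)+l\mu^2/2\bigr)
\]
is an automorphism of $L$ which fixes $\rho$ and permutes the factors of $\Phi$.
So for $v=(\lambda,m,n)$ the coefficient $\kappa(v)$ depends only on $v^2$ and on
$\lambda$ modulo $mP$. With $\kappa=0$ outside $L$, this means that
$\Phi_m=\sum_{\beta\in P^*/mP}h_\beta\Theta_\beta$, where
\[
 h_\beta(\tau)=\sum_n\kappa(\beta,m,n)\,q^{n-\beta^2/2m},\qquad
 \Theta_\beta(X)=\sum_{\lambda\in\beta+mP}
 \ee\Bigl(\frac{\tau\lambda^2}{2m}+(\lambda,z)+m\omega\Bigr).
\]
The $\Theta_\beta$ are linearly independent as functions of $z$. They are the
theta-functions of the lattice $\sqrt mP$, evaluated at
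$(\tau,\sqrt mz,m\omega)$. By (M1) they transform with weight $M$ under a unitary
representation $U$. So if $h$ is the vector of the $h_\beta$, then
\[
 (c\tau+d)^{-M}\Phi_m(gX)=\sum_\beta h^g_\beta(\tau)\Theta_\beta(X),\qquad
 h^g(\tau)=U(g)^{\rm t}\,h(g\tau),
\]
for all $g\in SL_2(\ZZ)$, and $\|h^g(\tau)\|=\|h(g\tau)\|$. For
$g\in\Gamma_0(N)$, lemma \ref{modular} gives $h^g=\chi(g)h$. Hence $\|h\|$ is
invariant under $\Gamma_0(N)$.

A term $e^v$ of $\Phi_m$ corresponds to the power $q^{-v^2/2m}$ in $h$. By the
second formula of lemma \ref{modular}, a term $e^v$ of $\Phi'_m$ corresponds to
the power $q^{-v^2/2mN}$ in $h^S$. By lemma \ref{support}, applied to $P$ and to
$P'$, none of these exponents is negative. So $\|h(\tau)\|$ and $\|h(S\tau)\|$
are bounded for $\operatorname{Im}\tau\ge\frac12$. The images of this region
under $1$ and the $ST^j$ cover $\Gamma_0(N)\backslash\HH$, so $\|h\|$ is bounded
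on $\HH$. By lemma \ref{liouville}, $h$ is constant. Thus only terms with $v^2=0$
occur.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}c]
By lemmas \ref{support} and \ref{null}, every term of $\Phi$ is conjugate under
$W$ to a term of $\Phi_0$. An element of $W$ which fixes the primitive vector
$\rho$ preserves heights. It therefore preserves the set of positive roots, and
is trivial. So the vectors $w(n\rho)$, for $w\in W$ and $n>0$, are distinct, and
antisymmetry gives $\Phi=\sum_w\det(w)\,w(\Phi_0)$. This is \eqref{denom}.

It remains to compare \eqref{denom} with the twisted denominator formula
\cite[(13.3)]{Bor92}. That formula equates $\sum_{w\in W^\sigma}\det(w)w(\Phi_0)$,
where the determinant is taken on $L$, with a product
$e^\rho\prod_{r\in L^{*+}}(1-e^r)^{\nu(r)}$. The exponents $\nu(r)$ are defined by
traces. They vanish unless $r$ is a positive integer multiple of the projection
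of a positive root of the fake monster Lie algebra. So the factors have positive
degree, with finitely many in each degree. Such a product determines its
exponents, by induction on the degree. By part b) the two sums are equal, so the
$\nu(r)$ are the total exponents in \eqref{denom}.
\end{proof}

\subsection{Root Multiplicities}

\begin{proof}[Proof of the corollary]
The proposed simple roots span $L$. Any two of them have non-positive inner
product, by section 3.1 and because $\rho^2=0$ and $(\rho,r)<0$ for $r\in\Pi$.
Also $2(r,v)/r^2\in\ZZ$ for $r\in\Pi$ and $v\in L$. So their Gram matrix is a
generalized Cartan matrix and defines a GKM $\mathcal G_N$. By (L4) its Weyl
group is $W$, and $\rho$ is a Weyl vector.

The imaginary simple roots $\alpha_i$ are mutually orthogonal. The denominator
formula for GKMs (\cite{Bor88}, \cite[theorem 3.16]{Jur96}) therefore reads
\[
 e^\rho\prod_{r>0}(1-e^r)^{\mult(r)}
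 =\sum_{w\in W}\det(w)\,w\Bigl(e^\rho\prod_i(1-e^{\alpha_i})\Bigr).
\]
It refers at first to the grading by the free abelian group on the simple roots.
We may specialize it to $L$, because the simple roots have positive degree and
there are finitely many of each degree. The right hand side then becomes that of
\eqref{denom}. Comparing exponents as above gives $\mult(r)$ for positive $r$,
and $\mult(-r)=\mult(r)$. The remaining vectors $(\lambda,0,0)\ne0$ are not
roots. They have positive norm and do not lie in $R$, so the stated formula gives
$0$ for them too.
\end{proof}

\begin{remark}
If the twisted denominator formula is taken as known, as it is in \cite{Nie02},
then sections 3.2 to 4.3 can be replaced by a few lines. The product side of that
formula is $e^\rho\prod_{s\in L^{*+}}\det(1-e^s\hat\sigma\mid E_s)$. Here
$\hat\sigma$ is the standard lift of $\sigma$, of order $N$, and $E_s$ is the sum
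of the root spaces whose roots project to $s$. Let $\gamma$ be the class glued to
$s$. By the no-ghost theorem, the dimension $d$ of $E_s$ and the trace $t$ of
$\hat\sigma$ on it are the coefficients of $q^{-s^2/2}$ in $\theta_\gamma/\Delta$
and in $\delta_{\gamma,0}f$. As $t$ is rational, the determinant equals
$(1-e^s)^t(1-e^{Ns})^{(d-t)/N}$. By \eqref{theta2},
$(d-t)/N=p_\sigma(1-Ns^2/2)$, which gives the product in \eqref{denom}.
\end{remark}

\section*{Notation}

\noindent
\begin{tabular}{lll}
$C$ & 3.1 & the chamber of $W$ with simple roots $\Pi$\\
$f$, $p_\sigma$ & 1.1 & $1/\eta_\sigma$ and its coefficients\\
$L$ & 1.1 & $P\oplus II_{1,1}$\\
$P$, $K$ & 1.1 & the fixed point lattice and its orthogonal complement\\
$P'$ & 3.2 & $\sqrt NP^*$\\
$R$, $\Pi$, $W$ & 1.1 & the roots, simple roots and reflection group of $L$\\
$U$ & 1.3 & the unitary representation on theta-functions\\
$\Phi$, $\kappa$ & 4 & the product in \eqref{denom} and its coefficients\\
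$\Phi_m$, $\Psi_m$ & 4, 4.2 & the height $m$ parts of $\Phi$ and of $-\log(\Phi/\Phi_0)$
\end{tabular}

\end{document}
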